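\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\def\CQFD{\nobreak\hfill $\blacksquare$ \goodbreak}
\newcommand\Zmath{\mathbb{Z}}
\newcommand\FF{\mathbf{F}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Out{\mathrm{Out}}
\newcommand\GL{\mathrm{GL}}

\begin{document}

\title{On the top-dimensional $\ell^2$-Betti numbers of\\
$\Out(\FF_n)$ and $\Aut(\FF_n)$, by counting cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaboriau and Noûs proved that $\Out(\FF_n)$ and $\Aut(\FF_n)$ have a positive
$\ell^2$-Betti number in their virtual cohomological dimension. This note
derives their theorem from a count. A suitable subgroup has a classifying space
with more top cells than cells of codimension one, so that an $\ell^2$-cycle
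comes from a linear system with more unknowns than equations. No $\ell^2$-Betti
number of an auxiliary group has to be computed. The same count applies to the
Torelli subgroups.
\end{abstract}

\begin{center}
\textbf{Résumé}
\medskip

\begin{minipage}{0.85\linewidth}
{\small Gaboriau et Noûs ont établi que $\Out(\FF_n)$ et $\Aut(\FF_n)$ ont un
nombre de Betti $\ell^2$ strictement positif en leur dimension cohomologique
virtuelle. Nous déduisons ce théorème, ainsi que son analogue pour les groupes
de Torelli, d'un comptage de cellules : le cycle cherché provient d'un système
linéaire ayant plus d'inconnues que d'équations.}
\end{minipage}
\end{center}

\noindent\textbf{keywords:} $\ell^2$-Betti numbers, $\Out(\FF_n)$,
$\Aut(\FF_n)$, Torelli groups, Morse inequality.

\noindent\textbf{MSC:} 20F28, 20J05, 57M07.

\section{Presentation of the results}

The theory of $\ell^2$-Betti numbers goes back to Atiyah \cite{Ati76} for
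cocompact actions, and to Cheeger and Gromov \cite{CG86} for general countable
groups. A standard reference is \cite{Luc02}.

The main theorem below involves only the simplest case of the definition. Let
$\Gamma$ act simplicially, cocompactly and with finite stabilizers on a
contractible simplicial complex $L$ of dimension $d$. Let $P$ be the orthogonal
projection of the square-summable $d$-chains of $L$ onto the subspace of cycles.
As there are no $(d+1)$-chains,
\[
\beta_d^{(2)}(\Gamma)=\sum_{\sigma}\frac{\|P\sigma\|^2}{|\Gamma_\sigma|},
\]
where $\sigma$ runs over representatives of the orbits of $d$-simplices. Since
$P$ is equivariant,
\begin{equation}\label{eq:def}
\beta_d^{(2)}(\Gamma)>0
\iff L\text{ carries a non-zero square-summable $d$-cycle.}
\end{equation}

\subsection{\texorpdfstring{$\Aut(\FF_n)$ and $\Out(\FF_n)$}{Aut Fn and Out Fn}}

Let $\FF_n$ be the free group of rank $n\geq2$. Both $\Out(\FF_n)$ and
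$\Aut(\FF_n)$ admit a complex $L$ with the above properties. For $\Out(\FF_n)$
it is the spine of Outer space, of dimension $2n-3$ \cite{CV86}. For
$\Aut(\FF_n)$ it is the version with a base point, of dimension $2n-2$
\cite{Hat95,HV98}. These are the only facts about the two groups that we quote
in proving the main theorem of Gaboriau and Noûs \cite[Theorem~1.1]{GN21}.

\begin{theorem}[Gaboriau--Noûs]\label{th:main}
For every $n\geq 2$,
\[
\beta^{(2)}_{2n-3}(\Out(\FF_n))>0
\qquad\text{and}\qquad
\beta^{(2)}_{2n-2}(\Aut(\FF_n))>0.
\]
\end{theorem}

The original argument, later adapted to the outer automorphism groups of free
Coxeter groups in \cite{GGH}, has two parts. The first computes all the
$\ell^2$-Betti numbers of a poly-free subgroup, which for $\Out(\FF_n)$ is the
subgroup $\FF_2^{2n-4}\rtimes\FF_2$ of Bestvina, Kapovich and Kleiner
\cite{BKK02}. This is an induction \cite[Proposition~3.1]{GN21} that rests on
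the vanishing theorem of Lück and Sauer--Thom for group extensions
\cite{Luc98,ST10}, on the multiplicativity of the Euler characteristic, and on
the $\ell^2$-Euler--Poincaré formula. The second part passes from the subgroup
to the ambient group. The subgroup does not act cocompactly on $L$ in general,
so this part goes through the Cheeger--Gromov limits or their measured
analogues.

The proof given in Sections~\ref{sect:count} and~\ref{sect:main} uses none of
these tools.

\medskip
It also recovers \cite[Theorem~1.3]{GN21}, on the \textbf{\emph{Torelli groups}}
$\mathcal T_n\leq\Out(\FF_n)$ and $\mathcal K_n\leq\Aut(\FF_n)$, the kernels of
the actions on the abelianization $\Zmath^n$. This is done in
Section~\ref{sect:Torelli}.

\begin{theorem}[Gaboriau--Noûs]\label{th:Torelli}
For every $n\geq2$, one has $\beta^{(2)}_{2n-4}(\mathcal T_n)>0$ and
$\beta^{(2)}_{2n-3}(\mathcal K_n)>0$.
\end{theorem}

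The results of \cite{GN21} on manifolds and on measured equivalence relations
are not considered here.

\subsection{A counting criterion}

Both theorems follow from one statement.

\begin{theorem}\label{th:count}
Let $k>d\geq1$ and let $\Lambda=\FF_k^{\,d-1}\rtimes\FF_k$ be any semidirect
product. Let $L$ be a contractible CW-complex of dimension at most $d$ on which
$\Lambda$ acts, permuting the cells freely. Then $L$ carries a non-zero
square-summable $d$-cycle, supported on finitely many $\Lambda$-orbits of cells.
\end{theorem}

The reason is that $\Lambda$ has a classifying space with $k^d$ top cells and
only $dk^{d-1}$ cells of codimension one. For the subgroup of \cite{BKK02}
itself, where $k=2$, this comparison says nothing once $d\geq2$. The observation
of this note is that passing to finite index increases $k$ while $d$ stays
fixed, and that the count then replaces the whole computation of
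$\ell^2$-Betti numbers.

The other ingredients are known. That an excess of top cells produces an
$\ell^2$-cycle is the simplest of the $\ell^2$-Morse inequalities; we include
its short proof. The idea of finding the top cycle by means of a subgroup is due
to Gaboriau and Noûs; see \cite[Section~3]{JL} for algebraic versions. In the
form needed here, it reduces to the fact that ordinary group homology does not
depend on the resolution.

\section{Proof of Theorem~\ref{th:count}, the counting criterion}
\label{sect:count}

\paragraph{Counting the cells.}
Let $R$ be the rose with $k$ petals and let $B=R^{d-1}$, a classifying space for
$\FF_k^{\,d-1}$. The $k$ generators of the last factor of $\Lambda$ act on
$\pi_1(B)$ by automorphisms, which we realize by based cellular maps
$f_1,\dots,f_k\colon B\to B$. Let $X$ be the union of their mapping tori along
$B$. In other words, attach $k$ cylinders $B\times[0,1]$ to $B$, the $i$-th one
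by $(b,0)\sim b$ and $(b,1)\sim f_i(b)$.

Van Kampen's theorem gives $\pi_1(X)\simeq\Lambda$. Moreover $X$ is aspherical,
as is any graph of aspherical spaces with $\pi_1$-injective attaching maps
\cite[Theorem~1B.11]{Hat02}. In each dimension, $X$ has as many cells as
$B\times R=R^d$. It is thus $d$-dimensional, and its numbers of $d$-cells and of
$(d-1)$-cells are
\[
p=k^d\qquad\text{and}\qquad q=dk^{d-1}<p.
\]

\paragraph{More unknowns than equations.}
View $\ell^2\Lambda$ as a right $\Zmath\Lambda$-module, and consider the
algebraic tensor product $\ell^2\Lambda\otimes_{\Zmath\Lambda}C_*(\widetilde X)$
with the cellular chain complex of the universal cover. Its homology in degree
$d$ is the kernel of
\[
\partial\colon(\ell^2\Lambda)^p\longrightarrow(\ell^2\Lambda)^q .
\]
This map is right multiplication by a matrix over $\Zmath\Lambda$, so it is
bounded and commutes with left translations.

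Suppose it were injective. The polar decomposition $\partial=u|\partial|$ would
give an isometry $u\colon(\ell^2\Lambda)^p\to(\ell^2\Lambda)^q$ commuting with
left translations. Write $(\lambda e_i)$ and $(\lambda e'_j)$ for the standard
orthonormal bases of the two spaces, where $\lambda\in\Lambda$, $1\leq i\leq p$
and $1\leq j\leq q$. Then
\[
p=\sum_i\|ue_i\|^2
=\sum_{i,j,\lambda}|\langle ue_i,\lambda e'_j\rangle|^2
=\sum_{i,j,\lambda}|\langle \lambda^{-1}e_i,u^*e'_j\rangle|^2
=\sum_j\|u^*e'_j\|^2\leq q,
\]
a contradiction. Hence $\ker\partial\neq0$.

\paragraph{Reading the cycle on $L$.}
Both $C_*(\widetilde X)$ and $C_*(L)$ are free resolutions of $\Zmath$ over
$\Zmath\Lambda$, so they are chain homotopy equivalent
\cite[Theorem~I.7.5]{Bro82}. Therefore
$\ell^2\Lambda\otimes_{\Zmath\Lambda}C_*(L)$ also has non-zero homology in
degree $d$, and in particular it contains a non-zero $d$-cycle.

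In each degree, this last complex is an algebraic direct sum of copies of
$\ell^2\Lambda$, one for each orbit of cells. The map
\[
\Big(\sum_\lambda a_\lambda\,\lambda\Big)\otimes\sigma
\longmapsto\sum_\lambda a_\lambda\,(\lambda\sigma)
\]
identifies it, boundary operators included, with the complex of square-summable
chains of $L$ supported on finitely many orbits. This gives the required
cycle.\CQFD

\section{\texorpdfstring{Proof of Theorem~\ref{th:main} on $\Out(\FF_n)$ and
$\Aut(\FF_n)$}{Proof of the theorem on Out Fn and Aut Fn}}
\label{sect:main}

Let $(\Gamma,d)$ be $(\Out(\FF_n),2n-3)$ or $(\Aut(\FF_n),2n-2)$. We first check
that in both cases $\Gamma$ contains a group $\FF_2^{\,d-1}\rtimes\FF_2$ with
diagonal action. For $\Out(\FF_n)$ this is the construction of \cite{BKK02}. For
$\Aut(\FF_n)$ one adds a factor of inner automorphisms, as in the direct
products studied in \cite{BW}.

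Let $x_1,\dots,x_n$ be a basis of $\FF_n$ and let $F=\langle x_1,x_2\rangle$.
Let $U\leq\Aut(F)$ be generated by
\[
(x_1,x_2)\mapsto(x_1,\,x_2x_1^2)
\qquad\text{and}\qquad
(x_1,x_2)\mapsto(x_1x_2^2,\,x_2).
\]
The corresponding matrices
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a
free subgroup of $\GL(2,\Zmath)$ \cite{San47}. So $U$ is free of rank $2$ and
acts faithfully on the abelianization of $F$.

For $\alpha\in U$ and $g=(l_3,r_3,\dots,l_n,r_n)\in F^{2n-4}$, define an
endomorphism $\Phi_{g,\alpha}$ of $\FF_n$ by
\[
\Phi_{g,\alpha}|_F=\alpha,\qquad
\Phi_{g,\alpha}(x_j)=l_j^{-1}x_jr_j\quad(3\leq j\leq n).
\]
Write $c_w$ for the conjugation $x\mapsto wxw^{-1}$. Evaluation on the basis
gives
\[
\Phi_{1,1}=\mathrm{id},\qquad
\Phi_{g,\alpha}\Phi_{g',\alpha'}=\Phi_{g\,\alpha(g'),\,\alpha\alpha'},\qquad
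\Phi_{g,\alpha}\,c_w=c_{\alpha(w)}\Phi_{g,\alpha}\quad(w\in F).
\]
We thus have homomorphisms
\begin{equation}\label{eq:embed}
\begin{aligned}
F^{2n-4}\rtimes U&\to\Out(\FF_n), &\qquad (g,\alpha)&\mapsto[\Phi_{g,\alpha}],\\
F^{2n-3}\rtimes U&\to\Aut(\FF_n), & (w,g,\alpha)&\mapsto c_w\Phi_{g,\alpha}.
\end{aligned}
\end{equation}
Both are injective. Indeed, suppose that $c_w\Phi_{g,\alpha}=\mathrm{id}$ for
some $w\in\FF_n$. Abelianizing gives $\alpha=1$. Then $w$ commutes with $x_1$
and $x_2$, so $w=1$. Finally $l_j^{-1}x_jr_j=x_j$ forces $l_j=r_j=1$.

\medskip
We now raise the rank. The kernel of the abelianization modulo $d$,
\[
\FF_2\longrightarrow(\Zmath/d\Zmath)^2,
\]
is a characteristic subgroup of index $d^2$, hence is free of rank
$k=d^2+1>d$. Take this subgroup in $U$ and in each factor $F$ of
$F^{d-1}\rtimes U$. We obtain
\[
\Lambda=\FF_k^{\,d-1}\rtimes\FF_k\leq\Gamma .
\]
The group $\Gamma$ acts with finite stabilizers on its contractible
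$d$-dimensional spine $L$. Being torsion-free, $\Lambda$ permutes the simplices
freely. By Theorem~\ref{th:count}, $L$ carries a non-zero square-summable
$d$-cycle, and \eqref{eq:def} gives $\beta_d^{(2)}(\Gamma)>0$.\CQFD

\section{Proof of Theorem~\ref{th:Torelli} on the Torelli groups}
\label{sect:Torelli}

For $n=2$, Nielsen's isomorphism $\Out(\FF_2)\simeq\GL(2,\Zmath)$ gives
$\mathcal T_2=\{1\}$ and $\mathcal K_2\simeq\FF_2$, and both numbers equal $1$.

Let $n\geq3$ and let $(\Gamma,d)$ be $(\mathcal T_n,2n-4)$ or
$(\mathcal K_n,2n-3)$. Then $\Gamma$ has a classifying space of dimension at
most $d$. For $\mathcal T_n$ this is the Main Theorem of \cite{BBM07}. The group
$\mathcal K_n$ is an extension with kernel $\FF_n$ and quotient $\mathcal T_n$,
so its cohomological dimension is at most $2n-3$; as $2n-3\geq3$, the
Eilenberg--Ganea theorem provides the space \cite[VIII.2.4 and VIII.7.1]{Bro82}.
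Let $L$ be the universal cover.

Choose a free subgroup $N\leq[F,F]$ of rank $d+1$. The embeddings
\eqref{eq:embed}, with $\alpha=1$, send $N^d$ into $\Gamma$. By
Theorem~\ref{th:count}, some cocompact $\Gamma$-invariant subcomplex $K_0$ of
$L$ carries a non-zero square-summable $d$-cycle.

The action on $L$ is no longer cocompact, so we use the general definition
\cite{CG86}:
\[
\beta_d^{(2)}(\Gamma)=\sup_K\,\inf_{K'\supset K}\,
\dim_\Gamma\overline{\mathrm{im}}
\big(\bar H_d^{(2)}(K)\to\bar H_d^{(2)}(K')\big),
\]
where $K$ and $K'$ run over the cocompact invariant subcomplexes. There are no
$(d+1)$-cells, so these maps are inclusions of spaces of cycles, as observed in
\cite[Section~2]{GN21}. Hence
$\beta_d^{(2)}(\Gamma)\geq\dim_\Gamma\bar H_d^{(2)}(K_0)>0$.\CQFD

\end{document}
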